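# Exact Shortest Paths of Bounded Curvature via Linear Forms in Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finding a shortest path of bounded curvature amid polygonal obstacles is a basic problem of motion planning. It is NP-hard, and earlier algorithms either approximate the optimum or restrict the obstacles. We give an exact algorithm for arbitrary polygonal obstacles, in the Turing model and with no unproved hypothesis. Whether there is a path of length at most $\ell$ reduces to the existential theory of the reals, in time polynomial in $\ell$ and the input size. We also place the Dubins traveling salesman problem, and shortest paths amid disjoint balls in any dimension, in the class $\exists\mathbb R$. These results follow from one theorem: minimizing a linear form in logarithms over a compact semi-algebraic set is no harder than deciding real polynomial inequalities. The proof combines Baker's Theorem with the arithmetic-geometric mean.

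## 1 Introduction and Main Results

Consider a car that moves only forward and has turning radius at least 1. Let $\mathbf{DUBINS}$ be the problem of deciding whether it can travel between two given positions and headings, amid polygonal obstacles, along a path of length at most $\ell$. Dubins solved the case with no obstacles in 1957 [Dub57]. With obstacles, two difficulties appear together. A shortest path can touch many edges in succession, at points that have to be optimized simultaneously. Also, its length is a transcendental function of those points, so Tarski's decision procedure does not apply.

We first fix our terms.

**Definition 1.** A **scene** is a closed set $F\subseteq\mathbb R^2$ given by a Boolean combination of $n\ge1$ linear inequalities with rational coefficients. A $C^1$ path, parametrized by arc length, has **bounded curvature** if its tangent angle is a 1-Lipschitz function. Given a scene, two rational points, and two directions specified by rational vectors, a path is **feasible** if it has bounded curvature, lies in $F$, and starts and ends at the given points with the given directions.

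The problem $\mathbf{DUBINS}$ asks whether there is a feasible path of length at most a given rational $\ell>0$. The **Dubins traveling salesman problem**, $\mathbf{DTSP}$, asks whether some closed $C^1$ path of bounded curvature and length at most $\ell$ passes through a given finite set of rational points. ⋄

All input numbers are written in binary. The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the existential theory of the reals. It satisfies $\mathbf{NP}\subseteq\exists\mathbb R\subseteq\mathbf{PSPACE}$ (see Section 2).

**Theorem 1.** *Let $\sigma$ denote the input size.*

1. *From an instance of $\mathbf{DUBINS}$ one can construct an equivalent existential sentence over the reals in time $(\sigma+\ell)^{O(1)}$.*
2. *$\mathbf{DUBINS}$ is decidable and lies in $\mathbf{EXPSPACE}$. Its restriction to instances with $\ell$ bounded by a fixed polynomial in $\sigma$ lies in $\exists\mathbb R$.*
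3. *Suppose a feasible path exists, and let $L$ be the least length of one. Then a shortest feasible path, made of segments and unit circular arcs with algebraic endpoints, can be computed exactly in time $2^{(\sigma+L)^{O(1)}}$. Moreover, $L=\alpha+\theta$ with $\alpha$ and $e^{i\theta}$ algebraic.*
4. *$\mathbf{DTSP}\in\exists\mathbb R$, with no restriction on $\ell$.*

**Remark 1.** We know of no earlier exact algorithm for $\mathbf{DUBINS}$, with any running time. Fortune and Wilfong [FW91] decide whether a feasible path exists, but do not minimize its length. Jacobs and Canny [JC93] showed that a shortest path is a concatenation of Dubins paths joined at contacts with the obstacles. Approximation algorithms appear in [JC93, AW01, BK08]. Exact algorithms, in real-number models, are known inside a convex polygon [ABL+02] and amid convex obstacles whose boundaries have bounded curvature [BL03]. The general problem is NP-hard [RW98], and so is $\mathbf{DTSP}$ [LFF12]. ⋄

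The same two difficulties arise with no curvature constraint when the obstacles are round. An instance of $\mathbf{BALLS}$ consists of:

- a dimension $d\ge2$;
- closed balls $B_1,\dots,B_n\subset\mathbb R^d$ with rational centers, rational radii, and disjoint interiors;
- two rational points outside these interiors, and a rational number $\ell$.

The question is whether the two points can be joined by a path of length at most $\ell$ that avoids the interiors.

**Theorem 2.** *$\mathbf{BALLS}\in\exists\mathbb R$, even with $d$ part of the input. If the two points can be joined at all, then a shortest path, made of segments and great-circle arcs with algebraic endpoints, can be computed exactly in time $2^{\sigma^{O(1)}}$, where $\sigma$ is the input size.*

Chang, Choi, Kwon, Park and Yap [CCK+06] proved computability for $d=2$ by transcendence methods. In the plane, the common tangents of the discs give a finite list of candidate paths, and the task is to compare their lengths. For $d\ge3$ the candidates vary in continuous families, and we know of no earlier exact algorithm.

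### 1.1 Minimizing a Linear Form in Logarithms

In both settings, the length of a path is an algebraic function plus a linear combination of angles. Our last main result treats all objective functions of this kind. We identify $\mathbb C$ with $\mathbb R^2$, and all logarithms and square roots are principal.

**Definition 2.** Let $\varphi$ be a quantifier-free formula over the reals, in variables
$$x=(t,\beta,z,y)\in\mathbb R\times\mathbb C^m\times\mathbb C^m\times\mathbb R^{m'},\qquad m\ge1.$$
Let $S$ be the set it defines, and put
$$\Phi(x):=t+\operatorname{Re}\sum_{j=1}^m\beta_j\log z_j .$$
We call $\varphi$ a **logarithmic program** if

- (a) no $z_j$ takes a value in $(-\infty,0]$ on $S$;
- (b) $\beta$ takes only finitely many values on $S$;
- (c) $S$ is empty or $\Phi$ attains its minimum on $S$. ⋄

Condition (c) follows from (a) when $S$ is compact.

**Example 1.** Take $t=y/2$, $\beta_1=i$ and $z_1=1+iy$, with $0\le y\le2$. Then $\Phi=y/2-\arctan y$. The derivative is a rational function, so the minimizer $y=1$ is algebraic, although the minimum $\frac12-\frac\pi4$ is transcendental. ⋄

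**Theorem 3.** *Let $\varphi$ be a logarithmic program of size $\sigma$.*

1. *If $S\ne\emptyset$, then $\Phi$ attains its minimum at a point with algebraic coordinates. The minimum is either $0$ or has absolute value at least $2^{-2^{\sigma^{O(1)}}}$.*
2. *One can construct, in time $\sigma^{O(1)}$, an existential sentence over the reals that is true iff $\Phi(x)\le0$ for some $x\in S$. The same holds for the inequality $\Phi(x)<0$.*
3. *If $S\neq\emptyset$, then an algebraic minimizer can be computed in time $2^{\sigma^{O(1)}}$.*

**Remark 2.** Decidability of the real field with logarithms is known under Schanuel's Conjecture [MW96]. McCallum and Weispfenning [MW12] unconditionally decide sentences in which one exponential, logarithm or arctangent is applied to the outermost variable. The angles in Theorems 1 and 2 can be merged into one, so bare decidability could also be obtained by combining their procedure with Lemma 3 and our encodings below. That route does not supply our complexity bounds.

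The use of Baker's explicit bound to fix the precision of a sign test appears in [CCK+06] and, for discriminants of sparse polynomials, in [BRS04]. Rapidly converging iterations were used in [ABKM09] to remove constants such as $\pi$ from real computations. Here the arguments of the logarithms are unknowns, so we need an approximation that is uniform in them, together with an a priori gap for the optimal value. ⋄

**Remark 3.** Condition (b) cannot be dropped from Assertion (1), since $y\log y$ is minimized at $1/e$. Our method also does not extend to two logarithmic inequalities, which can define the single point $e$. We do not know whether $\mathbf{DUBINS}\in\mathbf{PSPACE}$ when $\ell$ is exponentially large. ⋄

Section 2 collects our tools, and Section 3 proves the three theorems. An elementary bound on the number of pieces of a shortest path is deferred to Section 4.

## 2 Background and Ancillary Results

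We work in the Turing model, and all $O$-constants are absolute. A **quantifier-free formula** is a Boolean combination of polynomial equations and inequalities with integer coefficients. Its size counts the variables and the symbols, with coefficients in binary and exponents in unary. An **existential sentence** asserts that such a formula has a real solution. These sentences can be decided in polynomial space [Can88].

We need the following form of effective quantifier elimination.

**Lemma 1.** [BPR06, Thms. 13.22 and 14.16] *Let $X\subseteq\mathbb R^k$ be defined by a prenex formula of size $\sigma$ with at most three blocks of quantifiers.*

1. *In time $2^{\sigma^{O(1)}}$ one can compute a finite subset of $X$ that meets every connected component of $X$. Each of its points is given as $(g_1(\xi)/g_0(\xi),\dots,g_k(\xi)/g_0(\xi))$, where $\xi$ is a specified real root of a nonzero polynomial $f$. Here $f,g_0,\dots,g_k$ are integer polynomials of degree and bit size $2^{\sigma^{O(1)}}$.*
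2. *If the total number of variables is fixed, then a quantifier-free formula for $X$ can be computed in polynomial time.* ∎

**Definition 3.** A tuple of algebraic numbers is **$E$-bounded** if it generates a field of degree at most $E$, and the minimal polynomial over $\mathbb Z$ of each entry has coefficients of absolute value at most $2^E$. ⋄

By Cauchy's bound, each nonzero entry of such a tuple has absolute value between $2^{-E-1}$ and $2^{E+1}$.

**Baker's Theorem.** (Special case of [Bak77, Thm. 1].) *Let $\nu\ge2$ and $E\ge4$. Suppose $(b_0,\dots,b_\nu,\alpha_1,\dots,\alpha_\nu)$ is $E$-bounded and all $\alpha_j\neq0$. If*
$$\Lambda:=b_0+b_1\log\alpha_1+\dots+b_\nu\log\alpha_\nu$$
*is nonzero, then $|\Lambda|>\exp\!\left(-(16\nu E)^{202\nu}\right)$.* ∎

In our application $E$ is exponential in the input size, so we need exponentially many digits of each logarithm. The next lemma obtains them with polynomially many operations. It is a version of the classical method of Salamin and Brent (see [Bre76] and [BB87, Ch. 7]). We include a proof because we need uniformity over a large complex domain.

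**Lemma 2.** *Let $K\in\mathbb N$ and $Q:=2^K$. In time polynomial in $K$ one can construct a straight-line program, using the constant $1$ and the operations $+,-,\times,\div,\sqrt{\ }$, with the following property. On any input $z\in\mathbb C\setminus(-\infty,0]$ with $2^{-Q}\le|z|\le2^Q$, it never divides by zero, never takes the square root of a number in $(-\infty,0]$, and outputs a number $\lambda_K(z)$ with*
$$|\lambda_K(z)-\log z|\le2^{-Q}.$$

**Proof.** We may assume that $K$ is large, since the program for a larger $K$ also serves for a smaller one. Let $\Sigma:=\{z\ne0 : |\arg z|\le\pi/4\}$. Taking two square roots at the start, and multiplying by 4 at the end, we see that it suffices to achieve error $O(Q2^{-4Q})$ for $z\in\Sigma$.

For $a,b$ with positive real parts, set
$$I(a,b):=\int_0^\infty\frac{dr}{\sqrt{r^2+a^2}\sqrt{r^2+b^2}}.$$
This function is holomorphic, and
$$I(a,b)=I\!\left(\tfrac{a+b}2,\sqrt a\sqrt b\right),\qquad I(a,a)=\frac{\pi}{2a},\qquad I(1,w)=\log\frac4w+O(|w|).\tag{1}$$
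The last estimate holds for $w\in\Sigma$ with $|w|\le\frac12$. For positive arguments, the first formula is Gauss's identity, and the last comes from the convergent logarithmic expansion of the complete elliptic integral [BB87, Ch. 1]. The identity and the expansion extend to complex arguments by analytic continuation.

Now let $w\in\Sigma$ with $2^{-17Q}\le|w|\le2^{-15Q}$, and define
$$(a_0,b_0):=(1,w),\qquad (a_{j+1},b_{j+1}):=\left(\tfrac{a_j+b_j}2,\sqrt{a_j}\sqrt{b_j}\right).$$
All these numbers lie in $\Sigma$. Hence $s_j:=\frac12(\log a_j-\log b_j)$ lies in the strip $|\operatorname{Im}s|\le\pi/4$, and
$$2s_{j+1}=\log\cosh s_j=\int_0^{s_j}\tanh s\,ds.$$
On the strip we have $|\tanh s|\le1$, and therefore $|\tanh s|\le2|s|$ by Schwarz's Lemma. So
$$|s_{j+1}|\le\tfrac12\min\{|s_j|,|s_j|^2\}.$$
Since $|s_0|\le2^{K+3}$, we get $|s_{K+4}|\le\frac12$, and then $|s_J|\le2^{-16Q}$ for $J:=2K+8$.

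We have $a_{j+1}/a_j=(1+e^{-2s_j})/2$. Thus $a_j$ and $b_j$ converge to a common limit $M\in\Sigma$, with $M=a_J(1+O(2^{-16Q}))$. By (1), $I(1,w)=\pi/(2M)$. Putting $G(w):=1/a_J$, we obtain
$$\tfrac\pi2\,G(w)=\log(4/w)+O(2^{-15Q}).$$

Finally, compute $\kappa:=2^{-16Q}$ and $\eta:=2^{-4Q}$ by repeated squaring, and let $\Delta(z):=G(\kappa)-G(\kappa z)$. Then
$$\tfrac\pi2\,\Delta(z)=\log z+O(2^{-15Q}),\qquad \tfrac\pi2\,\Delta(1+\eta)=\eta\left(1+O(2^{-4Q})\right).$$
Hence $\eta\,\Delta(z)/\Delta(1+\eta)=\log z+O(Q2^{-4Q})$, and we have used $O(K)$ operations. ∎

Our last tool is a quantitative form of the structure theorem of Jacobs and Canny [JC93].

**Lemma 3.** *Suppose a feasible path exists in a scene given by $n$ inequalities. Then a shortest one exists. If its length is $L$, then it is a concatenation of at most $15n^2\lceil2L\rceil$ segments and unit circular arcs, each of length at most $\frac12$.*

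We need the explicit count, so we give a complete proof in Section 4.

## 3 Proofs of the Main Results: Theorems 3, 2, and 1

### 3.1 Algebraic Minimizers: The Proof of Theorem 3

**The Proof of Assertion (1).** By condition (b), $\beta$ is locally constant on $S$. So, as $x'=(t',\beta',z',y')$ tends to $x$ within $S$,
$$\Phi(x')-\Phi(x)=\omega_x(x'-x)+o(|x'-x|),$$
where $\omega_x$ is the linear functional given by
$$\omega_x(x'-x):=t'-t+\operatorname{Re}\sum_j\beta_j\,\frac{z_j'-z_j}{z_j}.$$
No logarithm occurs in $\omega_x$. Let $C$ be the set of $x\in S$ such that
$$\forall\varepsilon>0\ \ \exists\delta>0\ \ \forall x'\in S:\qquad |x'-x|<\delta\ \Longrightarrow\ \omega_x(x'-x)\ge-\varepsilon|x'-x|.\tag{2}$$
Every minimizer of $\Phi$ lies in $C$. We can add variables for $|x'-x|$ and the $1/z_j$ to the last block of (2). Thus $C$ is defined by a formula of size $\sigma^{O(1)}$ with three blocks of quantifiers.

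We claim that $\Phi$ is constant on each connected component of $C$. Any two points of a component are joined within it by a continuous semi-algebraic path $x(s)$. Such a path is $C^1$ except at finitely many parameters, and $\beta$ is constant along it. At any other parameter $s$, apply (2) with $x=x(s)$ and $x'=x(s\pm h)$, and let $h\to0^+$. This gives
$$\pm\,\omega_{x(s)}(\dot x(s))\ge-\varepsilon|\dot x(s)|\qquad\text{for every }\varepsilon>0.$$
Hence $\frac{d}{ds}\Phi(x(s))=0$. Since $\Phi(x(s))$ is continuous, the claim follows.

Let $Y\subseteq C$ be the finite set provided by Lemma 1. By the claim and condition (c), $Y$ contains a minimizer.

For $x\in Y$, write
$$2\Phi(x)=2t+\sum_j\left(\beta_j\log z_j+\bar\beta_j\log\bar z_j\right).$$
Here $\log\bar z_j=\overline{\log z_j}$ by condition (a). The numbers $2t,\beta_j,\bar\beta_j,z_j,\bar z_j$ are values at $\xi$ of rational functions over $\mathbb Z[i]$ of degree and bit size $2^{\sigma^{O(1)}}$. So they lie in $\mathbb Q(\xi,i)$ and have logarithmic Weil height $2^{\sigma^{O(1)}}$. A number of degree $D$ and logarithmic Weil height $h$ has a minimal polynomial with coefficients bounded by $(2e^h)^D$. These numbers therefore form an $E$-bounded tuple with $E=2^{\sigma^{O(1)}}$.

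Now apply Baker's Theorem with $\nu=2m\le2\sigma$, noting that $(16\nu E)^{202\nu}=2^{\sigma^{O(1)}}$. We obtain an absolute constant $c\in\mathbb N$ such that, with $K:=\sigma^c$ and $Q:=2^K$, every $x\in Y$ satisfies
$$|\beta_j|\le2^Q\quad\text{and}\quad 2^{-Q}\le|z_j|\le2^Q\qquad\text{for all }j,\tag{3}$$
$$\Phi(x)=0\quad\text{or}\quad|\Phi(x)|\ge2^{-Q}.\tag{4}$$
Assertion (1) follows. ∎

The reduction in Assertion (2) uses only the existence of $Y$, and never computes it.

**Algorithm `RemoveLogs`**

**Input:** A logarithmic program $\varphi$ of size $\sigma$.

**Output:** An existential sentence that is true iff $\Phi(x)\le0$ for some $x\in S$.

**Description:**

1. Let $K:=\sigma^c$. Introduce variables for $2^Q$ and $2^{-Q}$, defined by $K$ successive squarings.
2. Write down $\varphi(x)$ and the inequalities (3).
3. For each $j$, introduce one complex variable for each step of the program $\lambda_{K+2}$ on input $z_j$, together with the equation defining that step. Express $u=a/b$ as $ub=a$, and express $u=\sqrt a$ as $u^2=a\wedge\operatorname{Re}u>0$.
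4. Put $\widetilde\Phi:=t+\operatorname{Re}\sum_j\beta_j\lambda_{K+2}(z_j)$. Output the sentence asserting that all the conditions above, together with $\widetilde\Phi\le2^{-2Q}$, have a common solution.

**The Proof of Assertion (2).** The algorithm runs in polynomial time by Lemma 2. If $x\in S$ satisfies (3), then the equations of Step 3 have a unique solution, and
$$|\widetilde\Phi(x)-\Phi(x)|\le m\,2^Q\,2^{-4Q}\le2^{-2Q}.$$

Suppose $S\neq\emptyset$ and $\min_S\Phi\le0$. A minimizer in $Y$ satisfies (3) and has $\widetilde\Phi\le2^{-2Q}$, so the sentence is true.

Conversely, suppose the sentence is true. Then $S\ne\emptyset$ and
$$\min\nolimits_S\Phi\le2\cdot2^{-2Q}<2^{-Q}.$$
The minimum is attained on $Y$, so (4) forces $\min_S\Phi\le0$.

For the strict inequality, use $\widetilde\Phi<-2^{-2Q}$ in Step 4. This condition implies $\Phi<0$. Conversely, if $\min_S\Phi<0$, then by (4) a minimizer in $Y$ has $\widetilde\Phi\le-2^{-Q}+2^{-2Q}<-2^{-2Q}$. ∎

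**The Proof of Assertion (3).** Compute $Y$ by Lemma 1. For $x,x'\in Y$, the number $2\Phi(x)-2\Phi(x')$ is a linear form in $4m$ logarithms whose data are $2^{\sigma^{O(1)}}$-bounded. By Baker's Theorem it is zero or has absolute value at least $2^{-2^{\sigma^{O(1)}}}$. So $2^{\sigma^{O(1)}}$ digits determine its sign, including whether it vanishes. Algebraic numbers and their logarithms can be approximated in time polynomial in their description size and the number of digits. Comparing the points of $Y$ in this way yields a minimizer. ∎

### 3.2 Round Obstacles: The Proof of Theorem 2

Call a path *admissible* if it joins the two given points and avoids the interiors of the balls. Suppose there is an admissible path of finite length. By the Arzelà–Ascoli Theorem there is a shortest one, $\gamma$. We first show that $\gamma$ can be chosen to have at most $2n+1$ pieces, each a segment or a minimizing great-circle arc on one of the spheres.

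Put $u_0:=0$. Given $u_{k-1}$, let $s_k\ge u_{k-1}$ be the first time at which $\gamma$ meets a ball not yet chosen. Choose such a ball, and let $u_k$ be the last time at which $\gamma$ meets it. This process stops after at most $n$ steps.

On each interval $(u_{k-1},s_k)$, and after the last $u_k$, the path avoids all the closed balls. It is therefore straight there. On $[s_k,u_k]$, replace $\gamma$ by a minimizing great-circle arc on the chosen sphere. This arc avoids all the interiors, because they are disjoint. The replacement does not increase the length, since radial projection from the exterior of a ball onto its boundary is 1-Lipschitz. The new path has the required form.

Now take variables $p_0,\dots,p_{2n+1}\in\mathbb R^d$, with $p_0$ and $p_{2n+1}$ equal to the given points. For each $j\in\{1,\dots,2n+1\}$, require one of the following.

- **Segment.** The segment $[p_{j-1},p_j]$ avoids all the interiors, $t_j=|p_j-p_{j-1}|$, $\beta_j=0$, and $z_j=1$.
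- **Arc.** For some $k$, both $p_{j-1}$ and $p_j$ lie on $\partial B_k$. Writing $r_k$ for its radius, we also require $t_j=0$, $\beta_j=-2ir_k$, and
$$|z_j|=1,\qquad\operatorname{Re}z_j\ge0,\qquad 2r_k\operatorname{Im}z_j=|p_j-p_{j-1}|.$$

In the second case $z_j=e^{i\theta/2}$, where $\theta\in[0,\pi]$ is the central angle. So $\operatorname{Re}(\beta_j\log z_j)=r_k\theta$ is the length of the arc. Finally, require $t=\sum_jt_j-\ell$.

A segment avoids the interior of a ball iff a certain quadratic polynomial is nonnegative on $[0,1]$. This is a fixed quantifier-free condition on its three coefficients, which we introduce as auxiliary variables. So our formula has polynomial size, even when $d$ varies.

Conditions (a) and (b) clearly hold. Each point of $S$ describes an admissible path of length $\Phi+\ell$. If $S\neq\emptyset$, then some point of $S$ describes a shortest path, after padding with segments of length 0. So (c) holds too, and Theorem 2 follows from Assertions (2) and (3) of Theorem 3. ∎

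### 3.3 Bounded Curvature: The Proof of Theorem 1

A **chain** with $N$ pieces consists of positions $p_0,\dots,p_N\in\mathbb C$, unit headings $\tau_0,\dots,\tau_N\in\mathbb C$, and, for $1\le j\le N$, numbers $t_j\in[0,\ell]$ and $z_j\in\mathbb C$ with
$$|z_j|=1,\qquad\operatorname{Re}z_j\ge0,\qquad\operatorname{Im}z_j\ge0.$$
For each $j$, one of the following must hold.

- **Segment:** $z_j=1$, $\ \tau_j=\tau_{j-1}$, $\ p_j=p_{j-1}+t_j\tau_{j-1}$.
- **Left turn:** $t_j=0$, $\ \tau_j=z_j\tau_{j-1}$, $\ p_j=p_{j-1}-i(\tau_j-\tau_{j-1})$.
- **Right turn:** $t_j=0$, $\ \tau_j=\bar z_j\tau_{j-1}$, $\ p_j=p_{j-1}+i(\tau_j-\tau_{j-1})$.

Chains describe exactly the $C^1$ concatenations of $N$ pieces, each a segment of length at most $\ell$ or a unit arc of angle at most $\pi/2$. Set $\beta_j:=-i$ and $t:=\sum_jt_j-\ell$. The length of the path is then
$$\sum_j(t_j+\arg z_j)=\Phi+\ell.$$

**The Proof of Assertions (1) and (2).** Let $N:=15n^2\lceil2\ell\rceil$. Let $S$ be the set of chains with $N$ pieces that lie in $F$ and have the prescribed initial and final positions and headings.

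The condition that one piece lies in $F$ involves only a fixed number of variables. For a left turn, it says that
$$p_{j-1}-i\tau_{j-1}(\zeta-1)\in F\quad\text{whenever}\quad|\zeta|=1,\ \ \operatorname{Im}\zeta\ge0,\ \ \operatorname{Re}\zeta\ge\operatorname{Re}z_j.$$
For a right turn we use the point $p_{j-1}+i\tau_{j-1}(\bar\zeta-1)$ instead, and for a segment the points $p_{j-1}+s\tau_{j-1}$ with $0\le s\le t_j$. By Assertion (2) of Lemma 1, we can thus compute a quantifier-free formula for $S$ in time $(\sigma+\ell)^{O(1)}$.

The set $S$ is bounded. It is also closed, because $F$ is closed and each piece depends continuously on its parameters. So we have a logarithmic program.

Every point of $S$ describes a feasible path. Conversely, suppose some feasible path has length at most $\ell$. By Lemma 3, some point of $S$ then describes a shortest feasible path, after padding with pieces of length 0. Hence the instance is positive iff $\Phi\le0$ somewhere on $S$.

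Assertion (1) now follows from Theorem 3. Assertion (2) follows from Assertion (1) and [Can88], since $\ell\le2^\sigma$. ∎

**The Proof of Assertion (3).** Decide $\mathbf{DUBINS}$ for $\ell=1,2,4,\dots$ until the answer is positive. Then $L\le\ell\le2L+1$. Apply Assertion (3) of Theorem 3 to the corresponding program. This gives an algebraic chain describing a shortest path, within the stated time. Its length is $\alpha+\theta$, where $\alpha=\sum_jt_j$ and $\theta=\sum_j\arg z_j$. Both $\alpha$ and $e^{i\theta}=\prod_jz_j$ are algebraic. ∎

**The Proof of Assertion (4).** Let $w_1,\dots,w_k$ be the given points. Dubins [Dub57] proved that, with no obstacles, any two positions and headings are joined by a shortest path of bounded curvature made of at most three segments and unit arcs. Each arc has angle less than $2\pi$, so it splits into four arcs of angle at most $\pi/2$.

Given a tour of length at most $\ell$, cut it at one visit to each $w_h$ and replace each leg by such a path. The result is a tour of length at most $\ell$ described by a chain with $N:=12k$ pieces.

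So let $S$ be the set of chains with $N$ pieces such that $(p_N,\tau_N)=(p_0,\tau_0)$ and each $w_h$ equals some $p_j$. This set is compact and has a defining formula of polynomial size. The instance is positive iff $\Phi\le0$ somewhere on $S$, and Theorem 3 applies. ∎

## 4 The Proof of Lemma 3

Take a sequence of feasible paths whose lengths tend to the infimum. Their tangent angles are 1-Lipschitz and $F$ is closed, so the Arzelà–Ascoli Theorem gives a shortest feasible path $\gamma$. Cut $\gamma$ into $\lceil2L\rceil$ subpaths of length at most $\frac12$. It suffices to show that each subpath has at most $15n^2$ pieces.

Fix one subpath, and let $U$ be the interior of its parameter interval. The tangent direction varies by at most $\frac12$ on $U$, so $\gamma$ is injective there.

**Step 1: Contacts with the boundary.** The set $F$ is a union of cells of an arrangement of at most $n$ lines. So $\partial F$ is a union of at most $2n^2$ vertices and open edges of this arrangement. For each such cell $e$, we claim that
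$$U_e:=\{s\in U:\gamma(s)\in e\}$$
is empty, a point, or an interval on which $\gamma$ is straight.

If $e$ is a vertex, this follows from injectivity. Suppose $e$ is an edge and $s<s'$ lie in $U_e$. One of the two faces adjacent to $e$ is disjoint from $F$, so $\gamma$ is tangent to $e$ at both times. The two tangent directions differ by at most $\frac12$, so they are equal, and the chord from $\gamma(s)$ to $\gamma(s')$ has that same direction. This chord lies in $e\subseteq F$. Substituting it for $\gamma|_{[s,s']}$ gives a feasible path, so by minimality $\gamma|_{[s,s']}$ is the chord. The claim follows.

The endpoints of the sets $U_e$ cut $U$ into at most $4n^2+1$ open intervals. On each one, $\gamma$ is straight or lies in the interior of $F$. Since $3(4n^2+1)\le15n^2$, it remains to show that an interval of the second kind carries at most three pieces. It is enough to prove this for each of its compact subintervals.

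**Step 2: Subpaths in the interior.** Rotate coordinates so that the tangent angle $\vartheta$ is 0 at the start of the compact subinterval. The subpath is then a graph over an interval $[x_0,x_1]$. Put $u(x):=\sin\vartheta$. Almost everywhere, $du/dx$ equals the derivative of $\vartheta$ with respect to arc length. So $u$ is 1-Lipschitz, with values in $[-\frac12,\frac12]$.

For any 1-Lipschitz function $v:[x_0,x_1]\to[-\frac12,\frac12]$, define
$$R(v):=\int_{x_0}^{x_1}\frac{v\,dx}{\sqrt{1-v^2}},\qquad \operatorname{Len}(v):=\int_{x_0}^{x_1}\frac{dx}{\sqrt{1-v^2}}.$$
These are the rise and the length of the corresponding graph, which has bounded curvature. Suppose $v$ agrees with $u$ at both ends, $R(v)=R(u)$, and $\sup|v-u|$ is small enough. Then this graph stays in $F$ and can replace our subpath. So minimality gives
$$\operatorname{Len}(v)\ge\operatorname{Len}(u).\tag{5}$$

We have $u_-\le u\le u_+$, where
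$$u_-(x):=\max\{u(x_0)-(x-x_0),\ u(x_1)-(x_1-x)\},$$
$$u_+(x):=\min\{u(x_0)+(x-x_0),\ u(x_1)+(x_1-x)\}.$$
For $|a|\le\frac12$, let $v_a(x)$ be the point of $[u_-(x),u_+(x)]$ nearest to $a$. Then $v_a$ is 1-Lipschitz, agrees with $u$ at both ends, and lies pointwise between $u$ and $a$. Since $v_{-1/2}\le u\le v_{1/2}$, we can choose $a$ with $R(v_a)=R(u)$.

We claim that $u=v_a$. Suppose not. Then $g:=v_a-u$ takes both signs, because $R$ is strictly increasing. For small $\varepsilon>0$, consider
$$v:=u+\varepsilon_1\max\{g,0\}+\varepsilon_2\min\{g,0\},\qquad\varepsilon_1,\varepsilon_2\ge0,\quad\varepsilon_1+\varepsilon_2=\varepsilon.$$
The function $v$ is either the maximum or the minimum of $u+\varepsilon_1g$ and $u+\varepsilon_2g$. Both are convex combinations of $u$ and $v_a$, so $v$ is 1-Lipschitz and agrees with $u$ at both ends. We have $R(v)>R(u)$ when $\varepsilon_2=0$, and $R(v)<R(u)$ when $\varepsilon_1=0$. Hence some intermediate choice gives $R(v)=R(u)$.

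This $v$ lies pointwise between $u$ and $a$, and differs from $u$ on a nonempty open set. The function
$$\psi(r):=\frac{1-ar}{\sqrt{1-r^2}}\qquad\text{has}\qquad\psi'(r)=\frac{r-a}{(1-r^2)^{3/2}},$$
so it strictly decreases as $r$ moves toward $a$. Therefore
$$\operatorname{Len}(v)-aR(v)=\int\psi(v)\,dx<\int\psi(u)\,dx=\operatorname{Len}(u)-aR(u).$$
This contradicts (5), and the claim is proved.

Finally, the region between the graphs of $u_-$ and $u_+$ is a possibly degenerate rectangle with sides of slope $\pm1$. If the horizontal line at height $a$ meets it, then the graph of $v_a$ follows one side, then the line, then another side. Otherwise it follows two sides. So $u=v_a$ has at most three linear pieces, each of slope $0$ or $\pm1$. A piece of slope $0$ corresponds to a segment, and a piece of slope $\pm1$ to a unit circular arc. ∎
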